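\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lem}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}
\newtheorem{cor}[theor]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theor]{Definition}
\newtheorem{rems}[theor]{Remarks}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\APL}{A_{PL}}
\newcommand{\bM}{\overline{M}}
\newcommand{\bN}{\overline{N}}
\DeclareMathOperator{\secat}{secat}
\DeclareMathOperator{\Msecat}{Msecat}
\DeclareMathOperator{\Tor}{Tor}

\title{Semifree models of fiber joins by cancellation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fern\'andez Su\'arez, Ghienne, Kahl and Vandembroucq found an explicit
semifree module which models the fiber join of two fibrations. We give a short
proof of their theorem. One graded summand occurs twice in the
Mayer--Vietoris complex of the join, and cancelling the two copies leaves
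exactly their module. This one step produces the formula for the differential,
shows that its square is zero, and supplies the quasi-isomorphism.
\end{abstract}

\maketitle

\section{Introduction}

A fibration $p\colon E\to B$ has \emph{sectional category} at most $n$,
written $\secat p\le n$, if it has $n+1$ local sections whose open domains
cover $B$. The notion is due to Schwarz \cite{Schwarz}. It includes both the
Lusternik--Schnirelmann category and Farber's topological complexity
\cite{Farber}. Over a normal base the local sections can be assembled into a
single one, and $\secat p\le n$ holds exactly when the projection
$j^np\colon \ast^n_BE\to B$ of the $n$-fold fiber join has a section. An
algebraic description of the join therefore leads to computable lower bounds.

Such a description is the main theorem of Fern\'andez Su\'arez, Ghienne, Kahl
and Vandembroucq \cite[Theorem 4.2]{FGKV}. Take fibrations $E\to B$ and
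$E'\to B$ of simply connected spaces of finite type, a commutative model $A$
of $B$, and semifree $A$-modules $M=A\oplus A\otimes X$ and
$N=A\oplus A\otimes Y$ modelling $E$ and $E'$. The theorem says that
$E\ast_BE'$ is modelled by the module
$M\ast_AN=A\oplus A\otimes s^{-1}X\otimes Y$, with an explicit differential.
It underlies the computation of their lower bound $\Msecat p$, which has been
studied further by Carrasquel-Vera, Kahl and Vandembroucq \cite{CKV} and by
Carrasquel-Vera, Parent and Vandembroucq \cite{CPV}.

The proof in \cite{FGKV} starts from the formula for the differential and
checks by calculation that its square vanishes. The Eilenberg--Moore theorem,
the closed model structure on $A$-modules, a mapping path factorization and
the gluing lemma then give a large model $P$ of the join. Finally, a
surjection $P\to M\ast_AN$ is defined by eight formulas, its kernel is
identified with an acyclic complex by six more, and both maps have to be
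checked against the differentials.

The closest alternative known to us is categorical. In a stable monoidal
$\infty$-category, Mathew, Naumann and Noel \cite[Proposition 2.14]{MNN}
describe the partial totalizations of a cobar construction by means of tensor
powers of the fiber of the unit. For proper real analytic submersions,
Moshayedi \cite[Theorem B]{Mosh} identifies these totalizations with the sheaf
cochains of fiber joins and relates them to $\Msecat$. This gives equivalences
in a derived category of sheaves. To reach the theorem along such lines one
must still pass to modules over polynomial forms, identify the explicit
differential, and realize the equivalence by a morphism extending the given
map on $A$.

Our proof keeps the Eilenberg--Moore theorem and, up to a sign, the module
$P=M\oplus N\oplus s^{-1}(M\otimes_AN)$ of \cite{FGKV}. We obtain $P$ directly
from a cover of the join by two open sets. The main point is that the graded
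module $C=(A\otimes X)\oplus N$ is a summand of both $M\oplus N$ and
$M\otimes_AN$. Writing $D$ for the differential of $P$, we show that
\[
M\ast_AN=P/(C\oplus DC).
\]
A quotient of a complex is a complex, the projection is a chain map, and
$C\oplus DC$ is visibly acyclic. So none of the three verifications above is
needed, and the differential of \cite{FGKV}, with its signs, is read off in
two lines. Cancelling a summand against its image is a familiar device: it is
the Gaussian elimination of Bar-Natan \cite[Lemma 4.2]{BN}, and it is how one
passes from a Sullivan algebra to a minimal one \cite[Section 14]{FHT}. Our
contribution is the observation that one such cancellation produces the
algebraic join.

Section 2 recalls the standard facts that we use. The cancellation is carried
out in section 3 (cf.\ Proposition \ref{cancel}), and the theorem, for single
and iterated joins, follows in section 4 (cf.\ Theorem \ref{main}). In section
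5 we recover the retraction criterion for $\Msecat$. No result of \cite{FGKV}
is used in the proofs.

\section{Modules and models}

In this section we fix the terminology and state two classical results.

We work over $\Q$, with differentials of degree $+1$. Throughout, $A$ is a
commutative cochain algebra, and a \emph{module} is a $\mathbb Z$-graded
differential $A$-module. We use the sign rules
\[
ma=(-1)^{|a||m|}am,\qquad |s^{-1}m|=|m|+1,\qquad
s^{-1}(am)=(-1)^{|a|}a\,s^{-1}m.
\]
A \emph{unital} module is a module $Q$ with a morphism $A\to Q$, its unit. A
morphism is \emph{unital} if it commutes with the units.

\begin{defin}
A \emph{semifree extension} of $A$ is a module $K=A\oplus A\otimes Z$
containing $A$ as a submodule, where $Z=\bigoplus_{k\ge0}Z(k)$ and
$dZ(k)\subset A\oplus A\otimes\bigoplus_{l<k}Z(l)$. Its unit is the inclusion
of $A$. We call $K$ a \emph{model} of a unital module $Q$ if there is a unital
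quasi-isomorphism $K\to Q$.
\end{defin}

The first result is the usual lifting lemma (compare \cite[Section 6]{FHT}).
We prove it in order to keep track of the units.

\begin{lem}\label{lift}
Let $\eta\colon Q\to Q'$ be a unital quasi-isomorphism and $K$ a semifree
extension of $A$. For every unital morphism $f\colon K\to Q'$ there is a
unital morphism $\lambda\colon K\to Q$ with $H(\eta\lambda)=H(f)$. In
particular, $Q$ and $Q'$ have the same models.
\end{lem}

\begin{proof}
We construct $\lambda$ together with an $A$-linear map $h\colon K\to Q'$ of
degree $-1$ such that $\eta\lambda-f=dh+hd$. On $A$, let $\lambda$ be the unit
and $h=0$. Let $z$ be a basis element of $Z(k)$, and suppose that both maps
are defined on the earlier stages. The cocycle $\lambda(dz)$ satisfies
$\eta\lambda(dz)=d(fz+hdz)$. Since $H(\eta)$ is injective, $\lambda(dz)=dq$
for some $q$. Then $\eta q-fz-hdz$ is a cocycle. Since $H(\eta)$ is
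surjective, we can make it a coboundary $dq'$ by adding a cocycle to $q$. Put
$\lambda z=q$ and $hz=q'$.
\end{proof}

Spaces are compactly generated and Hausdorff, simply connected spaces are
non-empty, and \emph{finite type} means that each rational homology group is
finite dimensional. We write $\APL$ for Sullivan's polynomial forms. Fix a
space $B$ and a quasi-isomorphism of commutative cochain algebras
$\alpha\colon A\to\APL(B)$. For any map $g\colon S\to B$, the algebra
$\APL(S)$ is a unital module with unit $\APL(g)\circ\alpha$, and maps over $B$
induce unital morphisms.

\begin{theor}[Eilenberg--Moore]\label{EM}
Let $B$, $E$ and $E'$ be simply connected and of finite type, let $E\to B$ be
a map, and let $E'\to B$ be a fibration. Let $\varphi\colon M\to\APL(E)$ and
$\psi\colon N\to\APL(E')$ be models. Then
\[
M\otimes_AN\to\APL(E\times_BE'),\qquad
m\otimes n\mapsto \mathrm{pr}_E^*\varphi(m)\cdot\mathrm{pr}_{E'}^*\psi(n),
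\]
is a quasi-isomorphism.
\end{theor}

This is the isomorphism
$\Tor^{\APL(B)}(\APL(E),\APL(E'))\cong H^*(E\times_BE';\Q)$; see Bousfield and
Gugenheim \cite[Section 3]{BG} or, in terms of Sullivan algebras, F\'elix,
Halperin and Thomas \cite[15(c)]{FHT}. The complex $M\otimes_AN$ computes this
$\Tor$ because $M$ and $N$ are semifree and $\alpha$ is a quasi-isomorphism
\cite[6.7, 6.10]{FHT}. The proof in \cite{FGKV} quotes the same theorem.

\section{The algebraic join as a quotient}

This section is purely algebraic. We show that the join of two semifree
extensions is a quotient of their Mayer--Vietoris module.

For unital morphisms $\beta\colon Q\to R$ and $\gamma\colon Q'\to R$, the
\emph{Mayer--Vietoris module} is $P(Q,Q';R)=Q\oplus Q'\oplus s^{-1}R$, with
unit $1\mapsto(1,1,0)$ and differential
\[
D(q,q',s^{-1}r)=\bigl(dq,\ dq',\ s^{-1}(\beta q-\gamma q'-dr)\bigr).
\]
It is the shifted mapping cone of $\beta-\gamma$. By the five lemma,
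compatible quasi-isomorphisms on $Q$, $Q'$ and $R$ induce a quasi-isomorphism
on $P(Q,Q';R)$.

Fix semifree extensions $M=A\oplus\bM$ and $N=A\oplus\bN$ of $A$, where
$\bM=A\otimes X$ and $\bN=A\otimes Y$. For $m\in\bM$, let $d_0m\in A$ and
$d_+m\in\bM$ be the two components of $dm$, and likewise in $N$. The Leibniz
rule gives $d_0(ma)=(d_0m)a$.

\begin{defin}[{\cite[Section 3]{FGKV}}]
The \emph{join} $M\ast_AN$ is the graded $A$-module
\[
A\oplus s^{-1}(\bM\otimes_A\bN)=A\oplus A\otimes s^{-1}X\otimes Y
\]
with the following operator $d$. It extends the differential of $A$ and obeys
the Leibniz rule. For $x\in X$ and $y\in Y$ with $d_+x=\sum_ia_ix_i$ and
$d_+y=\sum_jb_jy_j$, it is given by
\begin{equation}\label{formula}
\begin{split}
d\,s^{-1}(x\otimes y)={}&(-1)^{|x|}d_0x\,d_0y
 +\sum_i(-1)^{|a_i|+1}a_i\,s^{-1}(x_i\otimes y)\\
&+\sum_j(-1)^{(|x|+1)(|b_j|+1)}b_j\,s^{-1}(x\otimes y_j).
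\end{split}
\end{equation}
Iterated joins are defined by $\ast^0_AM=M$ and
$\ast^n_AM=(\ast^{n-1}_AM)\ast_AM$.
\end{defin}

That $d^2=0$ is part of the next statement. We regard $M$ and $N$ as
submodules of $M\otimes_AN$ through $m\mapsto m\otimes1$ and
$n\mapsto1\otimes n$.

\begin{prop}\label{cancel}
The join $M\ast_AN$ is a semifree extension of $A$. As a unital module, it is
the quotient of $P=P(M,N;M\otimes_AN)$ by an acyclic submodule.
\end{prop}

\begin{proof}
Put $C=\bM\oplus N$. As graded $A$-modules,
\[
M\oplus N=A\oplus C\qquad\text{and}\qquad
M\otimes_AN=C\oplus(\bM\otimes_A\bN),
\]
where $A$ denotes the copy of $A$ in $M$. Hence $P=K\oplus C\oplus s^{-1}C$,
where $K=A\oplus s^{-1}(\bM\otimes_A\bN)$ is the graded module underlying the
join. For $m\in\bM$ and $n\in N$ we have
\begin{equation}\label{DC}
Dm=d_0m+d_+m+s^{-1}m,\qquad Dn=dn-s^{-1}n.
\end{equation}
Thus, modulo $A\oplus C$, the map $D$ sends $C$ bijectively onto $s^{-1}C$. It
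follows that $D$ is injective on $C$ and that
\[
P=K\oplus C\oplus DC.
\]
So $I=C\oplus DC$ is an acyclic subcomplex. By the Leibniz rule it is a
submodule. The quotient $P/I$ is therefore a module whose underlying graded
module is $K$. Its unit is the inclusion of $A$, because $N\subset I$.

We now read off its differential. By \eqref{DC}, modulo $I$,
\[
s^{-1}m\equiv-d_0m\quad(m\in\bM),\qquad s^{-1}n\equiv0\quad(n\in N).
\]
Applying this to $m=x\,d_0y$ and $n=(d_0x)y$, we get
\begin{align*}
D\,s^{-1}(x\otimes y)
&=-s^{-1}\bigl((d_0x)y+(-1)^{|x|}x\,d_0y
   +d_+x\otimes y+(-1)^{|x|}x\otimes d_+y\bigr)\\
&\equiv(-1)^{|x|}d_0x\,d_0y-s^{-1}(d_+x\otimes y)
   -(-1)^{|x|}s^{-1}(x\otimes d_+y).
\end{align*}
Moving $a_i$ to the front contributes the sign $(-1)^{|a_i|}$, and moving
$b_j$ contributes $(-1)^{|b_j|(|x|+1)}$. The result is \eqref{formula}, so
$P/I=M\ast_AN$.

Finally, \eqref{formula} shows that the spaces
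$Z(k)=\bigoplus_{l+l'=k}s^{-1}X(l)\otimes Y(l')$ make $M\ast_AN$ a semifree
extension of $A$.
\end{proof}

\begin{rems}
(i) Suppose that $A$ is augmented and that $M$ and $N$ are minimal, so that
$d_0x$, $d_0y$ and the coefficients $a_i$, $b_j$ lie in the augmentation
ideal. Then \eqref{formula} shows that $M\ast_AN$ is minimal, as noted in
\cite{FGKV}.

(ii) The proof uses no division, so Proposition \ref{cancel} holds over any
commutative ground ring. The surjection used in \cite{FGKV} treats $M$ and $N$
symmetrically and involves the coefficient $\frac12$.
\end{rems}

\section{The model of the fiber join}

We now prove the theorem of \cite{FGKV}.

Let $p\colon E\to B$ and $p'\colon E'\to B$ be maps, and put $W=E\times_BE'$.
The \emph{fiber join} $E\ast_BE'$ is obtained from $W\times[0,1]$ by attaching
$W\times\{0\}$ to $E$ and $W\times\{1\}$ to $E'$ along the projections. The
maps $p$ and $p'$ induce a map $j_{p,p'}\colon E\ast_BE'\to B$. One sets
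$\ast^0_BE=E$ and $\ast^n_BE=(\ast^{n-1}_BE)\ast_BE$, and writes $j^np$ for
the map from this space to $B$.

In part (i) below only one of the two maps has to be a fibration. For this
reason the induction in part (ii) does not require join maps to be fibrations.

\begin{theor}\label{main}
Let $B$, $E$ and $E'$ be simply connected spaces of finite type, and let
$p\colon E\to B$ and $p'\colon E'\to B$ be maps. Let $M$ and $N$ be models of
$\APL(E)$ and $\APL(E')$.

{\rm(i)} If $p'$ is a fibration, there is a quasi-isomorphism of $A$-modules
$M\ast_AN\to\APL(E\ast_BE')$ whose restriction to $A$ is
$\APL(j_{p,p'})\circ\alpha$.

{\rm(ii)} If $p$ is a fibration, there is for each $n\ge0$ a quasi-isomorphism
of $A$-modules $\ast^n_AM\to\APL(\ast^n_BE)$ whose restriction to $A$ is
$\APL(j^np)\circ\alpha$.
\end{theor}

\begin{proof}
(i) Cover $J=E\ast_BE'$ by the open sets $U=J\setminus E'$ and
$V=J\setminus E$, so that $U\cap V=W\times(0,1)$. Put
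\[
P'=P\bigl(\APL(U),\APL(V);\APL(U\cap V)\bigr).
\]
We claim that there are unital quasi-isomorphisms
\[
M\ast_AN\xleftarrow{\ \pi\ }P(M,N;M\otimes_AN)
\xrightarrow{\ \varepsilon\ }P'\xleftarrow{\ \mu\ }\APL(J).
\]

The map $\pi$ is the projection of Proposition \ref{cancel}.

The projections $U\to E$, $V\to E'$ and $U\cap V\to W$ are homotopy
equivalences and are maps over $B$. They form a strictly commutative map from
the diagram $U\leftarrow U\cap V\to V$ to the diagram $E\leftarrow W\to E'$.
Together with the given models and Theorem \ref{EM}, they yield compatible
unital quasi-isomorphisms
\[
M\to\APL(U),\qquad N\to\APL(V),\qquad M\otimes_AN\to\APL(U\cap V).
\]
These induce $\varepsilon$.

The map $\mu$ sends $\omega$ to $(\omega|_U,\omega|_V,0)$. For singular
cochains, the statement that this map is a quasi-isomorphism is the
Mayer--Vietoris theorem. It carries over to $\APL$ because the two functors
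are connected by natural quasi-isomorphisms \cite[10.10]{FHT}.

This proves the claim. The semifree extension $M\ast_AN$ is a model of itself.
By Lemma \ref{lift} it is then a model of each of the four modules, and in
particular of $\APL(J)$.

(ii) This follows by induction, applying (i) to $j^{n-1}p$ and $p$, once we
know that the space $J$ in (i) is again simply connected and of finite type.
By the homotopy exact sequence and the Serre spectral sequence, the fiber of
$p'$ is path-connected and of finite type. The same then holds for $W$, which
fibers over $E$ with this fiber. Van Kampen's theorem and the Mayer--Vietoris
sequence of $J=U\cup V$ now give the two properties.
\end{proof}

\section{Module sectional category}

We close with the criterion \cite[Theorem 5.4]{FGKV} through which the model
is used in computations. The deduction follows \cite{FGKV}. We include it to
show that Lemma \ref{lift} replaces the closed model structure here as well.

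\begin{defin}[{\cite[Definition 5.1]{FGKV}}]
For a fibration $p\colon E\to B$, the number $\Msecat p$ is the infimum of the
integers $n\ge0$ for which there are unital morphisms of $\APL(B)$-modules
\[
\APL(\ast^n_BE)\longleftarrow Q\longrightarrow\APL(B),
\]
the left one being a quasi-isomorphism.
\end{defin}

\begin{cor}
Let $p\colon E\to B$ be a fibration of simply connected spaces of finite type,
and let $M$ be a model of $\APL(E)$. Then $\Msecat p\le n$ exactly when there
is a morphism of $A$-modules $\ast^n_AM\to A$ which is the identity on $A$.
\end{cor}

\begin{proof}
Put $K=\ast^n_AM$, and let $f\colon K\to\APL(\ast^n_BE)$ be the
quasi-isomorphism of Theorem \ref{main}(ii).

Suppose that $\Msecat p=k\le n$, and choose
$\APL(\ast^k_BE)\leftarrow Q\to\APL(B)$ as in the definition. Compose $f$ with
the restriction to $\ast^k_BE\subset\ast^n_BE$. Lemma \ref{lift} then gives a
unital morphism $K\to Q$, and hence a unital morphism $K\to\APL(B)$. Applying
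the lemma again, with $\eta=\alpha$, gives a unital morphism $K\to A$.

Conversely, let $\rho\colon K\to A$ be unital, and put $Q=\APL(B)\otimes_AK$.
The $\APL(B)$-linear extensions of $f$ and $\alpha\rho$ are unital morphisms
$\APL(\ast^n_BE)\leftarrow Q\to\APL(B)$. Tensoring with a semifree module
preserves quasi-isomorphisms \cite[6.7]{FHT}, so
$\alpha\otimes\mathrm{id}\colon K\to Q$ is a quasi-isomorphism. Since $f$ is
one, so is its extension to $Q$. Hence $\Msecat p\le n$.
\end{proof}

\end{document}
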